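\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Regularization after a waiting time]{Regularization after a waiting time for the evolution by an eigenvalue of the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a regularizing effect for
\[
\left\{\begin{array}{ll}
u_t-\lambda_j(D^2u)=0, & \text{in } \Omega\times(0,+\infty),\\
u(x,t)=g(x), & \text{on } \partial\Omega\times(0,+\infty),\\
u(x,0)=u_0(x), & \text{in } \Omega,
\end{array}\right.
\]
where $\lambda_j$ is the $j$-th smallest eigenvalue, $\Omega\subset\R^N$ is a smooth uniformly convex domain contained in a ball of radius $R$, $g$ is smooth and $u_0$ is only continuous. This answers a question of Blanc, Esteve and Rossi.

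For $1<j<N$ the equation has no local regularity at all. Nevertheless, for $t>R^2/2$ the solution is Lipschitz up to the boundary, with a bound that is independent of $u_0$ and of the dimension. For $j=1$ and $j=N$ the solution is Lipschitz for every $t>0$, and for $t>R^2/2$ it belongs to $C^{1,\alpha}(\Ob)$ for every $\alpha<1$.

In a ball the waiting time $R^2/2$ cannot be reduced. For $1<j<N$ the solution may fail to be differentiable at every time, even when $g$ is a quadratic polynomial.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the regularity of solutions to
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\lambda_j(D^2u)=0, & \text{in } \Omega\times(0,+\infty),\\
u(x,t)=g(x), & \text{on } \partial\Omega\times(0,+\infty),\\
u(x,0)=u_0(x), & \text{in } \Omega,
\end{array}\right.
\end{equation}
where $\lambda_1\le\dots\le\lambda_N$ are the eigenvalues of a symmetric matrix and $N\ge2$. Throughout, $\Omega\subset\R^N$ is a bounded convex domain whose boundary is $C^2$ with positive principal curvatures. We fix a ball $B_R\supset\Omega$ and put its centre at the origin. We assume that $g\in C^2(\Ob)$ and that $u_0\in C(\Ob)$ agrees with $g$ on $\partial\Omega$.

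The stationary version of \eqref{P},
\begin{equation}\label{E}
\lambda_j(D^2z)=0\quad\text{in }\Omega,\qquad z=g\quad\text{on }\partial\Omega,
\end{equation}
was solved in \cite{HL,BR}. Its solution is the convex envelope of $g$ when $j=1$ and the concave envelope when $j=N$, see \cite{Ob,OS}. Blanc, Esteve and Rossi \cite{BER} used a two-player game to construct the unique viscosity solution of \eqref{P}, and proved that it converges to $z$ exponentially fast. In \cite[Section 3.1]{BER} they left open whether \eqref{P} has a regularizing effect: if $g$ is smooth and $u_0$ is only continuous, is the solution smooth up to the boundary at positive times?

The known regularity results do not cover this question. For the convex envelope there is a sharp theory \cite{CNS,OS,DF}, and Lipschitz bounds for stationary equations driven by an extreme eigenvalue appear in \cite{BGI}. Krylov's estimates for degenerate Bellman equations \cite{Kr} start from smooth data. The interior H\"older estimates of \cite{FV,BHPR} for $\sum a_i\lambda_i(D^2u)$ need both $a_1>0$ and $a_N>0$. For $1<j<N$ the operator is neither convex nor concave, and no local estimate can hold, because
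\[
f(x_1)\qquad\text{and}\qquad f(|x|^2+2t)
\]
solve the equation for \emph{every} continuous function $f$. The second family shows that singularities of $u_0$ can be transported without any smoothing.

We prove that all such singularities disappear after a fixed time. Under our assumptions $g$ satisfies the bounded slope condition: there is $L\ge0$ such that for each $y\in\partial\Omega$ there are affine functions $\ell_y^\pm$ with
\begin{equation}\label{BSC}
\ell_y^-\le g\le\ell_y^+\ \text{ on }\partial\Omega,\qquad \ell_y^\pm(y)=g(y),\qquad|\nabla\ell_y^\pm|\le L.
\end{equation}

\begin{theorem}\label{T1}
Let $1<j<N$, let $u$ be the solution of \eqref{P}, and set
\[
\vartheta(x,t)=\min\Big\{1,\ \frac{|x|^2+2t-R^2}{R^2}\Big\}.
\]
Then $u$ is locally Lipschitz in $\{(x,t)\in\Ob\times(0,+\infty):\vartheta>0\}$, and almost everywhere in this set
\[
|\nabla u|\le\frac{CL}{\vartheta},\qquad|u_t|\le\frac{CL}{R\,\vartheta^2},
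\]
where $C$ is an absolute constant. In particular, $u$ is Lipschitz in $\Ob\times[t_0,+\infty)$ for every $t_0>R^2/2$, with a bound independent of $u_0$.
\end{theorem}

Thus, for $t>R^2/2$, the flow maps the unbounded set of all initial data into a compact subset of $C(\Ob)$. If $g$ is affine we can subtract it and take $L=0$, which gives the finite time stabilization of \cite[Theorem 1.3]{BER} for these values of $j$. Theorem \ref{T1} is the form that this phenomenon takes for general boundary data: the solution need not become stationary, but it becomes Lipschitz.

For the extreme eigenvalues Lipschitz regularity is immediate, and the same waiting time produces a H\"older continuous gradient.

\begin{theorem}\label{T2}
Let $j=1$ or $j=N$, and assume that $\partial\Omega$ and $g$ are of class $C^4$. Then the solution of \eqref{P} has the following properties.
\begin{enumerate}
\item For every $t_0>0$, $u$ is Lipschitz in $\Ob\times[t_0,+\infty)$.
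\item For every $t_0>R^2/2$ and every $\alpha\in(0,1)$,
\[
\sup_{t\ge t_0}\|u(\cdot,t)\|_{C^{1,\alpha}(\Ob)}<\infty.
\]
\end{enumerate}
The bounds depend on $u_0$ only through an upper bound for $\|u_0\|_\infty$.
\end{theorem}

Both the waiting time and the order of regularity are optimal.

\begin{theorem}\label{T3}
Let $\Omega=B_1$, so that $R^2/2=1/2$.
\begin{enumerate}
\item Let $g=0$. If $1<j<N$, there is a solution that is not H\"older continuous at any time $t<1/2$. If $j=1$ or $j=N$, there is a solution that is not $C^1$ at any time $0<t<1/2$.
\item If $1<j<N$, there are a quadratic polynomial $g$ and a Lipschitz datum $u_0$ such that $u(\cdot,t)$ is not differentiable at the origin for any $t\ge0$.
\item If $j=1$ or $j=N$, there is a polynomial $g$ for which the stationary solution is not $C^2$.
\end{enumerate}
\end{theorem}

Part (3) is classical \cite{BF,CNS}. We do not know whether $\alpha=1$ is allowed in Theorem \ref{T2}, nor the exact waiting time in domains other than balls. As a consequence of these results, the convergence proved in \cite{BER} holds in stronger norms.

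\begin{corollary}\label{C}
Let $\alpha\in(0,1)$. There are $C,\mu>0$ such that, for $t\ge R^2$,
\begin{enumerate}
\item $\|u(\cdot,t)-z\|_{C^{0,\alpha}(\Ob)}\le Ce^{-\mu t}$ if $1<j<N$, with $C$ independent of $u_0$;
\item $\|u(\cdot,t)-z\|_{C^{1,\alpha}(\Ob)}\le Ce^{-\mu t}$ under the hypotheses of Theorem \ref{T2}.
\end{enumerate}
\end{corollary}

Theorem \ref{T1} rests on a count of dimensions. When $u$ is compared at two points, the subsolution inequality holds along a subspace of dimension $N-j+1$ at one point, and the supersolution inequality holds along a subspace of dimension $j$ at the other. The dimensions add up to $N+1$. The proof of the comparison principle uses the same direction at both points, which imposes $N$ conditions. We let the two directions differ along the line that joins the points, which imposes only $N-1$. The spare condition is used to move almost tangentially to the spheres $|x|^2+2t=\text{const}$, as a player does in \cite{BER} to force the token out of the domain. The two directions now have different lengths, and this creates an error that involves $u_t$. A change of unknown absorbs the error when $|\nabla u|^2$ dominates $|u_t|$. A scaling argument bounds $u_t$ linearly in terms of $\nabla u$, and the two estimates close.

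Several ingredients have a long history. Doubling variables with a concave modulus is due to Ishii and Lions \cite{IL}, see also \cite{AC}. The change of unknown is Bernstein's device, in the viscosity form of Barles \cite{Ba}. Estimates of time derivatives by scaling go back to B\'enilan and Crandall \cite{BC}. For Theorem \ref{T2} we use a three-point maximum principle, as in \cite{Ko,ALL}, and a boundary analysis modelled on \cite{CNS,DF}. Functions of $|x|^2+2t$ are used in \cite{BER,AB}. Regularity after a waiting time is known for the porous medium equation \cite{CVW}, where it has a different cause.

Section \ref{S2} contains the preliminaries and the proof of Theorem \ref{T1}. Section \ref{S3} treats the extreme eigenvalues. In Section \ref{S4} we deduce Corollary \ref{C} and give the examples that prove Theorem \ref{T3}.

\section{Lipschitz regularity}\label{S2}

\subsection{Preliminaries on viscosity solutions}

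Solutions are understood in the viscosity sense \cite{CIL}. Problem \eqref{P} has a unique continuous solution \cite[Theorem 1.1]{BER}. The comparison principle holds in $D\times(t_1,t_2]$ for every bounded open set $D$, see \cite[Theorem 8.2]{CIL}. If $u$ solves the equation, so does
\begin{equation}\label{inv}
k\,u(x_0+\delta x,t_0+\delta^2t)+\ell(x)+c\,(|x|^2+2t)
\end{equation}
for $k,\delta>0$, $c\in\R$ and $\ell$ affine. Moreover, $-u$ solves the equation with $N+1-j$ in place of $j$.

We use the parabolic theorem on sums \cite[Theorem 8.3]{CIL} in the following form. Let $w_1,\dots,w_k$ be Lipschitz functions, let $\varphi$ be smooth, and suppose that $\sum w_i(x_i,t)-\varphi(x_1,\dots,x_k,t)$ has an interior local maximum. Then, for each $\eps>0$, there are $(\tau_i,\nabla_{x_i}\varphi,X_i)$ in the closed parabolic superjet of $w_i$ at $(x_i,t)$ such that
\[
\textstyle\sum\tau_i=\varphi_t,\qquad\operatorname{diag}(X_1,\dots,X_k)\le D_x^2\varphi+\eps I.
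\]
Here $|\tau_i|$ and $|\nabla_{x_i}\varphi|$ are bounded by the Lipschitz constants of $w_i$, in time and in space respectively, near $(x_i,t)$.

We fix a defining function $b\in C^2(\Ob)$ with
\[
b>0\ \text{ in }\Omega,\qquad b=0\ \text{ on }\partial\Omega,\qquad D^2b\le-I.
\]
For large $C$ the function $g+Cb$ is concave and $g-Cb$ is convex. Their tangent planes at boundary points give \eqref{BSC}.

\begin{lemma}\label{Lsmooth}
If $u_0\in C^2(\Ob)$, then $u$ is Lipschitz in $\Ob\times[0,+\infty)$ and $|u-u_0|\le Cb$. Every solution of \eqref{P} is a uniform limit of solutions with such initial data.
\end{lemma}

\begin{proof}
For large $C$, the functions $u_0+Ct$ and $u_0+Cb$ are supersolutions, while $u_0-Ct$ and $u_0-Cb$ are subsolutions. Hence $|u-u_0|\le C\min\{t,b\}$. Comparing $u$ with its translates in time and in space gives the Lipschitz bound. For the last statement, approximate $u_0-g$ uniformly by functions in $C_c^\infty(\Omega)$ and use comparison.
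\end{proof}

\begin{lemma}\label{Lrad}
Let $f$ be continuous. Then $f(|x|^2+2t)$ solves the equation if $1<j<N$, and also if $j=1$ and $f$ is convex.
\end{lemma}

\begin{proof}
By stability we may assume that $f$ is smooth. The time derivative is $2f'$, and the Hessian $2f'I+4f''x\otimes x$ has the eigenvalue $2f'$ with multiplicity at least $N-1$. If $f''\ge0$, this is the smallest eigenvalue.
\end{proof}

\begin{lemma}\label{Lbar}
Let $1<j<N$ and $y\in\partial\Omega$. If $|x|^2+2t\ge R^2$, then $\ell_y^-(x)\le u(x,t)\le\ell_y^+(x)$. In particular $|u(x,t)-g(y)|\le L|x-y|$.
\end{lemma}

\begin{proof}
Given $\eps>0$, we have $u_0\le\ell_y^++\eps$ near $\partial\Omega$, and $R^2-|x|^2$ has a positive lower bound in the rest of $\Omega$. So for large $\Lambda$ the solution $\ell_y^++\eps+\Lambda(R^2-|x|^2-2t)_+$ lies above $u$ on the parabolic boundary, and hence everywhere. Let $\eps\to0$. The lower bound is symmetric.
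\end{proof}

\subsection{The time derivative}

The next lemma holds for every $j$.

\begin{lemma}\label{Ltime}
Let $u$ be a Lipschitz solution of \eqref{P}, $x_0\in\Omega$, $\rho,\eps>0$ and $t_0\ge\eps\rho^2$. Suppose that $|\nabla u|\le G_0$ and $|u_t|\le H_0$ almost everywhere in $(\Omega\cap B_\rho(x_0))\times(t_0-\eps\rho^2,t_0)$. If $u_t(x_0,t_0)$ exists, then
\[
|u_t(x_0,t_0)|\le\frac{G_0}{\eps\rho}+2\eps H_0.
\]
\end{lemma}

\begin{proof}
Translate so that $x_0=0$ and $t_0=\eps\rho^2$, and let $D=\Omega\cap B_\rho$. Since $D$ is convex, for $0<\delta<1$ the function $u_\delta(x,t)=u(\delta x,\delta^2t)$ is a solution in $D\times(0,t_0]$.

If $t=0$ or $x\in\partial\Omega$, then $u(x,t)=u(x,\delta^2t)$, and so $|u_\delta-u|\le(1-\delta)\rho G_0$. If $|x|=\rho$, there is an additional error of at most $(1-\delta^2)t_0H_0$. By \eqref{inv} and comparison,
\[
|u_\delta-u|\le(1-\delta)\rho G_0+(1-\delta^2)t_0H_0\,\frac{|x|^2+2t}{\rho^2}\qquad\text{in }D\times(0,t_0].
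\]
Evaluate at $(0,t_0)$, divide by $(1-\delta^2)t_0$, and let $\delta\to1$.
\end{proof}

\subsection{The gradient}

In the rest of this section $1<j<N$. If $L=0$, Theorem \ref{T1} follows from Lemma \ref{Lbar}. Otherwise, by \eqref{inv}, we may assume that $R=1$, $L=1/40$, and $g$ vanishes at some boundary point. Put
\[
\theta(x,t)=|x|^2+2t-1.
\]
Lemma \ref{Lbar} gives $|u|\le1/20$ where $\theta\ge0$. We take $u_0\in C^2(\Ob)$ and define
\[
G=\operatorname*{ess\,sup}\,\theta|\nabla u|,\qquad H=\operatorname*{ess\,sup}\,\theta^2|u_t|,
\]
over the set $\{x\in\Omega,\ t<1,\ \theta>0\}$. In this set $t>0$ and $\theta\le2$. Both $G$ and $H$ are finite by Lemma \ref{Lsmooth}.

\begin{proposition}\label{Pgrad}
We have $G\le4+26\sqrt H$.
\end{proposition}

\begin{proof}
\emph{Step 1: a change of unknown.} Where $\theta\ge0$, define $v$ by $u=\int_0^ve^{-r^2/2}\,dr$. Then $|v|\le1/10$, and the increments of $v$ are between one and two times those of $u$. Where $\theta>0$ and $x\in\Omega$,
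\begin{equation}\label{eqv}
v_t=\lambda_j\big(D^2v-v\,\nabla v\otimes\nabla v\big).
\end{equation}
For $x,y\in\Ob$ and $t<1$ we write $m=(x+y)/2$, $\theta=\theta(m,t)$ and $s=|x-y|/\theta$, and we work in the set where $\theta>0$ and $s\le1/4$. There $\theta(x,t)$ and $\theta(y,t)$ are at least $3\theta/4$. Let
\[
A=2+13\sqrt H,\qquad\Lambda=A(1+t),\qquad\phi(s)=s-s^2,\qquad\Phi(x,y,t)=\Lambda\phi(s).
\]
We claim that $v(x,t)-v(y,t)\le\Phi$ in this set. Letting $y\to x$, the claim gives $G\le2A$, as required.

\emph{Step 2: a maximum point.} If the claim fails, then for some $\eta>0$ the function
\[
v(x,t)-v(y,t)-\Phi(x,y,t)-\frac{\eta}{1-t}
\]
has a positive supremum. Since $v$ is Lipschitz, $|x-y|$ stays away from zero along a maximizing sequence, and therefore so does $\theta$. Hence the supremum is attained. From now on everything is evaluated at a maximum point. With $v_1=v(x,t)$ and $v_2=v(y,t)$ we have
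\begin{equation}\label{small}
0<\Phi<v_1-v_2\le1/5.
\end{equation}
This excludes $s=1/4$. It also excludes that $x$ or $y$ lies on $\partial\Omega$, for then Lemma \ref{Lbar} would give $v_1-v_2\le2L|x-y|\le\Phi$. So the maximum is interior, and $\Phi$ is smooth near it.

Put $e=(x-y)/|x-y|$ and $P=\Lambda\phi'(s)/\theta$. Then
\[
p_1:=\nabla_x\Phi=P(e-sm),\qquad p_2:=-\nabla_y\Phi=P(e+sm),\qquad\Phi_t=A\phi-2Ps.
\]
Since $1/2\le\phi'\le1$ and $\phi$ is concave,
\begin{equation}\label{elem}
A/2\le P\theta\le\Lambda,\qquad Ps\theta\le\Phi,\qquad\Lambda s^2\le\Phi.
\end{equation}

Fix $\eps>0$. The theorem on sums and \eqref{eqv} give $\tau_1,\tau_2,X,Y$ such that
\begin{gather*}
\tau_1-\tau_2\ge\Phi_t,\qquad|\tau_1|,|\tau_2|\le4H/\theta^2,\qquad\operatorname{diag}(X,-Y)\le D^2\Phi+\eps I,\\
\tau_1\le\lambda_j(X-v_1\,p_1\otimes p_1),\qquad\tau_2\ge\lambda_j(Y-v_2\,p_2\otimes p_2).
\end{gather*}
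Let $E$ be spanned by eigenvectors for the $N-j+1$ largest eigenvalues of $X-v_1p_1\otimes p_1$. Let $F$ be spanned by eigenvectors for the $j$ smallest eigenvalues of $Y-v_2p_2\otimes p_2$. For $(\xi,\zeta)\in E\times F$ we obtain
\begin{equation}\label{main}
\tau_1|\xi|^2-\tau_2|\zeta|^2\le\Phi''-v_1(p_1\cdot\xi)^2+v_2(p_2\cdot\zeta)^2+\eps\big(|\xi|^2+|\zeta|^2\big),
\end{equation}
where $\Phi''$ is the second derivative of $\Phi$ in the direction $(\xi,\zeta)$.

\emph{Step 3: the choice of directions.} Define the numbers
\[
\bar v=\frac{v_1+v_2}2,\qquad\kappa=\frac{\tau_1+\tau_2}{2P^2},\qquad\gamma=\bar v+\kappa.
\]
By \eqref{elem}, $|\kappa|\le16H/A^2\le1/10$, and so $|\gamma|\le1/5$. Consider also the following linear functions of $(\xi,\zeta)$:
\[
a=\frac{\xi+\zeta}2,\qquad\beta=2m\cdot a,\qquad q=\frac{p_1\cdot\xi+p_2\cdot\zeta}2.
\]
Since $\dim(E\times F)=N+1$, there is a nonzero pair $(\xi,\zeta)\in E\times F$ that satisfies the $N$ linear conditions
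\begin{equation}\label{choice}
\xi-\zeta\in\R e,\qquad\beta=-\gamma\theta q.
\end{equation}
Write $\xi-\zeta=\sigma e$. In the direction $(\xi,\zeta)$, the first two derivatives of $|x-y|$ are $\sigma$ and $0$, and those of $\theta$ are $\beta$ and $2|a|^2$. Let $\omega$ be the first derivative of $s$. Differentiating $s\theta=|x-y|$ twice, we find
\begin{equation}\label{second}
\sigma=\theta\omega+s\beta,\qquad\Phi''=-2\Lambda\omega^2-2P\omega\beta-2Ps|a|^2.
\end{equation}
The formulas for $p_1$ and $p_2$ give
\[
p_1\cdot\xi-p_2\cdot\zeta=P\theta\omega,\qquad q=P\big(e\cdot a-\tfrac12s\sigma\,m\cdot e\big).
\]

\emph{Step 4: the contradiction.} The left side of \eqref{main} equals
\[
(\tau_1-\tau_2)\big(|a|^2+\tfrac14\sigma^2\big)+2\kappa P^2\sigma\,e\cdot a,
\]
which is at least
\[
(A\phi-2Ps)|a|^2+2\kappa P\sigma q-\big(\tfrac12Ps+|\kappa|P^2s\big)\sigma^2.
\]
On the right side, by \eqref{small},
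\begin{align*}
-v_1(p_1\cdot\xi)^2+v_2(p_2\cdot\zeta)^2
&=-\frac{v_1-v_2}2\big((p_1\cdot\xi)^2+(p_2\cdot\zeta)^2\big)-2\bar vP\theta\omega q\\
&\le-\Phi q^2-2\bar vP\theta\omega q.
\end{align*}
We insert these bounds and \eqref{second} into \eqref{main}. The terms $2Ps|a|^2$ cancel, and we get
\begin{align*}
A\phi|a|^2+2\Lambda\omega^2+\Phi q^2\le{}&-2P\omega(\beta+\gamma\theta q)-2\kappa Ps\beta q\\
&+\big(\tfrac12Ps+|\kappa|P^2s\big)\sigma^2+\eps\big(|\xi|^2+|\zeta|^2\big).
\end{align*}
The first term on the right vanishes by \eqref{choice}. The second equals $2\kappa\gamma Ps\theta q^2$, which is at most $\Phi q^2/25$ by \eqref{elem}. For the third we use $\sigma^2\le2\theta^2(\omega^2+s^2\gamma^2q^2)$ and
\[
2\theta^2\big(\tfrac12Ps+|\kappa|P^2s\big)=Ps\theta\,\big(\theta+2|\kappa|P\theta\big)\le\tfrac15\big(2+\tfrac15\Lambda\big)\le\Lambda.
\]
So the third term is at most $\Lambda\omega^2+\Phi q^2/25$. Therefore
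\[
A\phi|a|^2+\Lambda\omega^2\le\eps\big(|\xi|^2+|\zeta|^2\big).
\]
Since $|\sigma|\le2|\omega|+|a|$, we have $0<|\xi|^2+|\zeta|^2\le4(|a|^2+\omega^2)$. The numbers $A\phi$ and $\Lambda$ are positive and independent of $\eps$. For small $\eps$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x_0\in\Omega$, $t_0<1$ and $\theta_0=\theta(x_0,t_0)>0$. We apply Lemma \ref{Ltime} with $\rho=\theta_0/8$ and $\eps=1/16$. In the cylinder of that lemma $\theta\ge\theta_0-2\rho-2\eps\rho^2\ge\theta_0/2$, and in particular $t>0$. So we may take $G_0=2G/\theta_0$ and $H_0=4H/\theta_0^2$. This gives $H\le256G+H/2$, that is,
\[
H\le512\,G.
\]
Together with Proposition \ref{Pgrad}, this bounds $G$ and $H$ by an absolute constant.

The bounds do not involve $u_0$, so by Lemma \ref{Lsmooth} they hold for every continuous initial datum. This proves the theorem for $t<1$. For $t\ge1$, we apply the result at time $3/4$ to the solution with initial datum $u(\cdot,t-3/4)$. Undoing the normalization gives the stated dependence on $L$ and $R$.
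\end{proof}

\section{The extreme eigenvalues}\label{S3}

Replacing $u$ by $-u$ if necessary, we assume in this section that $j=1$ and that $\partial\Omega$ and $g$ are $C^4$. We fix $M\ge\|u_0\|_\infty$, so that $|u|\le M$. Constants may depend on $\Omega$, $R$, $g$ and $M$.

We use two standard facts. First, if $|u_t|\le k(x,t)$ with $k$ continuous, then each time slice satisfies
\begin{equation}\label{slice}
|\lambda_1(D^2u(\cdot,t))|\le k(\cdot,t)
\end{equation}
in the viscosity sense. This is seen by adding the penalty $(t'-t)^2/\eps$ to a test function. Second, if $\lambda_1(D^2w)\ge-K$ in the viscosity sense in a convex open set, then $w+K|x|^2/2$ is convex there \cite{ALL,Ob}.

\subsection{Estimates for positive times}

\begin{lemma}\label{Llayer}
Let $u_1,u_2$ be solutions of \eqref{P} with the same $g$, and let $m=\sup|u_1-u_2|$. Then $|u_1-u_2|\le m\,b(x)/t$.
\end{lemma}

\begin{proof}
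For $\delta>0$ let $W=m\min\{1,b/(t+\delta)\}$. Where $b<t+\delta$ we have
\[
W_t\ge-\frac m{t+\delta}\ge\lambda_N(D^2W).
\]
Since $\lambda_1(X+Y)\le\lambda_1(X)+\lambda_N(Y)$, the function $u_2+W$ is a supersolution there. At any other point, a test function that touches $u_2+W$ from below also touches $u_2+m$ from below. So $u_2+W$ is a supersolution everywhere. On the parabolic boundary $u_1\le u_2+W+o(1)$ as $\delta\to0$. Apply comparison, let $\delta\to0$, and exchange $u_1$ and $u_2$.
\end{proof}

\begin{proposition}\label{Ppos}
For every $t_1>0$ there is $K$ such that
\[
|\nabla u|\le K,\qquad|u_t|\le Kb\qquad\text{almost everywhere in }\Omega\times(t_1,+\infty).
\]
\end{proposition}

\begin{proof}
Assume first that $u_0\in C^2(\Ob)$. We apply Lemma \ref{Llayer} to $u$ and the solution with initial datum $g$, which is within $Cb$ of $g$ by Lemma \ref{Lsmooth}. This gives
\begin{equation}\label{bslope}
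|u(x,t)-g(y)|\le C|x-y|/t\qquad\text{for }y\in\partial\Omega,\ 0<t<1.
\end{equation}
Let $G$ and $H$ now be the essential suprema of $t|\nabla u|$ and $t^{3/2}|u_t|$ over $\Omega\times(0,1)$. They are finite. Lemma \ref{Ltime} with $\rho=\sqrt{t_0}$ and $\eps=1/12$ gives $H\le24G+H/2$, so $H\le48G$.

Put $k=(1+H)t^{-3/2}$. By \eqref{slice}, $u(\cdot,t)+k|x|^2/2$ is convex. At a point of differentiability, for a unit vector $e$ and $d>0$ with $x+de\in\Ob$, we get
\[
\nabla u(x,t)\cdot e\le\frac{u(x+de,t)-u(x,t)}d+\frac{kd}2.
\]
Take $d=k^{-1/2}$ if this is allowed. Otherwise take $d$ with $x+de\in\partial\Omega$ and use \eqref{bslope}. In both cases $|\nabla u|\le C/t+C\sqrt k$, and hence $G\le C\sqrt{1+H}$. Therefore $G+H\le C$.

By Lemma \ref{Lsmooth} this bound holds for continuous initial data. Shifting time, we conclude that $u$ is Lipschitz in $\Ob\times[t_1/2,+\infty)$. Finally, Lemma \ref{Llayer} applied to $u(\cdot,\cdot+t_1/2)$ and $u(\cdot,\cdot+t_1/2+\tau)$ gives $|u(x,t+\tau)-u(x,t)|\le K\tau\,b(x)$ for $t\ge t_1$.
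\end{proof}

\subsection{Regularity at the boundary}

By Proposition \ref{Ppos} and \eqref{slice}, the next lemma applies to $u(\cdot,t)$, uniformly for $t>t_1$. No waiting time is needed at boundary points.

\begin{lemma}\label{Lbdry}
Let $w$ be $K$-Lipschitz in $\Ob$, with $w=g$ on $\partial\Omega$ and $|\lambda_1(D^2w)|\le Kb$ in $\Omega$ in the viscosity sense. For every $y_0\in\partial\Omega$ there is an affine function $\ell$, with $|\nabla\ell|\le C$, such that for every $\alpha\in(0,1)$
\[
|w(x)-\ell(x)|\le C_\alpha|x-y_0|^{1+\alpha}\qquad\text{in }\Ob.
\]
The constants depend only on $\Omega$, $g$, $K$ and, in the case of $C_\alpha$, on $\alpha$.
\end{lemma}

\begin{proof}
Take coordinates $x=(x',x_N)$ in which $y_0=0$ and $e_N$ is the inner normal. From $0\le b(x)\le|\nabla b(0)|x_N-|x|^2/2$ we get
\[
b\le Cx_N,\qquad|x|^2\le Cx_N\qquad\text{in }\Ob.
\]
Near the origin $\partial\Omega$ is a $C^4$ graph $x_N=\rho(x')\le C|x'|^2$. We fix a small $\beta_0$ and consider the caps $\Omega_\beta=\Omega\cap\{x_N<\beta\}$ for $\beta\le\beta_0$. The boundary of a cap consists of its \emph{lid} $\Ob\cap\{x_N=\beta\}$ and its \emph{side} $\partial\Omega\cap\{x_N\le\beta\}$. The differential inequalities give two facts.
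\begin{enumerate}
\item[(a)] The function $w+C\beta|x|^2$ is convex in $\overline{\Omega_\beta}$.
\item[(b)] If $\psi$ is convex in $\R^N$ and $\psi\le w$ on $\partial\Omega_\beta$, then $w\ge\psi-C\beta x_N$ in $\Omega_\beta$.
\end{enumerate}
For (b) it is enough to consider affine $\psi$. For large $C$, the smallest eigenvalue of the Hessian of $\psi-C\beta b$ exceeds $Kb$ in $\Omega_\beta$. So $w-\psi+C\beta b$ attains its minimum on $\partial\Omega_\beta$, where it is nonnegative.

\emph{Step 1: the lower bound.} By (a), the directional derivative $w'(\xi)$ of $w$ at the origin exists when $\xi_N>0$. It is convex, positively homogeneous and Lipschitz in $\xi$. Its continuous extension to $\{\xi_N=0\}$ is the tangential derivative of $g$. We subtract from $w$ an affine function $\ell$ so that $w(0)=0$, $w'(e_N)=0$, and $w'=0$ on $\{\xi_N=0\}$. By subadditivity $w'\equiv0$. Then (a), with $\beta=x_N$, gives
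\begin{equation}\label{low}
w\ge-C_0x_N^2\qquad\text{in }\overline{\Omega_{\beta_0}}.
\end{equation}

Write $w(x',\rho(x'))=Q(x')+S(x')+O(|x'|^4)$, with $Q$ a quadratic form and $S$ a cubic form. By \eqref{low} this function is at least $-C|x'|^4$. Hence $Q\ge0$ and, evaluating at $\pm2x'$, we get $|S|\le Q/2+C|x'|^4$. After enlarging $C_0$,
\begin{equation}\label{side}
\tfrac12Q(x')-C_0x_N^2\le w\le\tfrac32Q(x')+C_0x_N^2\qquad\text{on the side of }\Omega_{\beta_0}.
\end{equation}

\emph{Step 2: every lid contains a point $y$ with $w(y)\le C\beta^2$.} Suppose that $w\ge\Lambda\beta^2$ on the lid, with $\Lambda\ge4C_0$. On the rim of the lid, \eqref{side} gives $Q(x')\ge\Lambda\beta^2/2$. The rim has points with $x'$ in every direction, and $|x'|^2\le C\beta$ there. So $Q(x')\ge c\Lambda\beta|x'|^2$ for all $x'$. By \eqref{side} again, $w\ge(c\Lambda-C_0)\beta x_N$ on the whole of $\partial\Omega_\beta$, for a smaller $c>0$. Now (b) and $w'(e_N)=0$ give $\Lambda\le C$.

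\emph{Step 3: the position of these points.} Let $\beta_k=2^{-k}\beta_0$. We claim that, for a large constant $A$ and all $k\ge0$,
\begin{equation}\label{cone}
w\ge\tfrac12\Big(\sqrt{Q(x')}-A(k+1)x_N\Big)_+^2-C_0x_N^2\qquad\text{on the lid of }\Omega_{\beta_k}.
\end{equation}
For $k=0$ and large $A$ this is \eqref{low}. Assume it for $k$, and put $Z=\sqrt{Q(x')}-A(k+1)x_N$. The function $\frac12Z_+^2-C_0\beta_kx_N$ is convex. By \eqref{side} and \eqref{cone} it lies below $w$ on $\partial\Omega_{\beta_k}$. So (b) gives
\[
w\ge\tfrac12Z_+^2-C_1x_N^2\qquad\text{on the lid of }\Omega_{\beta_{k+1}},
\]
with $C_1$ independent of $A$ and $k$. Take $A^2\ge2C_1$. Where $Z\ge Ax_N$ we have $Z^2\ge(Z-Ax_N)^2+A^2x_N^2$, and hence $w\ge\frac12(Z-Ax_N)^2$. Elsewhere we use \eqref{low}. This proves \eqref{cone} for $k+1$. Together with Step 2, we obtain a point $y$ on the lid of $\Omega_{\beta_k}$ with
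\[
w(y)\le C\beta_k^2,\qquad Q(y')\le C(k+1)^2\beta_k^2.
\]

\emph{Step 4: the upper bound.} Let $x\in\Ob$ with $0<|x|\le\beta_0/2$. Choose $k$ with $2|x|\le\beta_k<4|x|$, and let $y$ be as above. The ray from $y$ through $x$ leaves $\Ob$ at a point $\bar x$ on the side of $\Omega_{\beta_k}$. We have $x=(1-r)\bar x+ry$, and $0\le r\le1/2$ because $r\beta_k\le x_N$. Since $\sqrt Q$ is a seminorm,
\[
\sqrt{Q(\bar x')}\le2\sqrt{Q(x')}+\sqrt{Q(y')}\le C(k+1)\beta_k.
\]
By \eqref{side}, $w(\bar x)\le C(k+1)^2\beta_k^2$. Now (a) and $|y-\bar x|^2\le C\beta_k$ give
\[
w(x)\le C(k+1)^2\beta_k^2\le C_\alpha|x|^{1+\alpha}.
\]
With \eqref{low}, this proves the estimate for $|x|\le\beta_0/2$. For larger $|x|$ it is trivial.
\end{proof}

\subsection{Propagation to the interior}

\begin{proposition}\label{Psec}
Let $0<t_1<T$ and $1<\gamma<2$, and set $\theta(x,t)=|x|^2+2(t-t_1)-R^2$. There is $C$ such that
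\[
u(x+h,t)+u(x-h,t)-2u(x,t)\le C\,\theta(x,t)^{-3}|h|^\gamma
\]
whenever $x\pm h\in\Ob$, $t<T$ and $\theta(x,t)>0$.
\end{proposition}

\begin{proof}
Multiplying $u$ by a positive constant, we assume that $|u|\le1/2$, and we write $u=1-e^{-v}$. Then
\begin{equation}\label{eqv2}
v_t=\lambda_1\big(D^2v-\nabla v\otimes\nabla v\big).
\end{equation}
For $t>t_1$ we have $|\nabla v|,|v_t|\le K$ for some $K$, and $v(\cdot,t)$ satisfies the conclusion of Lemma \ref{Lbdry} with $1+\alpha=\gamma$. Note that $\theta>0$ forces $t>t_1$. Since $u$ is a concave, increasing and Lipschitz function of $v$, it is enough to prove, for large $A$, that
\[
v(x+h,t)+v(x-h,t)-2v(x,t)\le B(x,h,t):=Ae^t\theta(x,t)^{-3}|h|^\gamma.
\]

Suppose that this fails. For $x_+,x_-,x\in\Ob$ put $h=(x_+-x_-)/2$ and $d=x_++x_--2x$. For some $\eta>0$, the supremum over $\{\theta>0,\ t<T\}$ of
\[
v(x_+,t)+v(x_-,t)-2v(x,t)-B(x,h,t)-\frac{|d|^2}\delta-\frac\eta{T-t}
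\]
has a positive lower bound independent of $\delta>0$. This function is at most $2K|h|+K^2\delta-B$. So, for small $\delta$, both $|h|$ and $\theta$ stay away from zero along a maximizing sequence, and the supremum is attained.

If one of the three points were on $\partial\Omega$, the expansion of Lemma \ref{Lbdry} at that point would give
\[
v(x_+,t)+v(x_-,t)-2v(x,t)\le C(|h|^\gamma+|d|).
\]
For large $A$ the supremum would then be at most $C\delta$. Thus we can fix $\delta$ so that the maximum is interior and $h\ne0$.

For $\eps>0$, the theorem on sums gives $(\tau_\pm,p_\pm,X_\pm)$ in the closed superjets of $v$ at $(x_\pm,t)$ and $(\tau,p,Y)$ in the closed subjet at $(x,t)$, with
\[
\tau_++\tau_--2\tau\ge B_t,\qquad p_\pm=p+\tfrac12\nabla_xB\pm\tfrac12\nabla_hB.
\]
By \eqref{eqv2}, $X_\pm\ge\tau_\pm I+p_\pm\otimes p_\pm$, and there is a unit vector $\xi$ with $Y\xi\cdot\xi\le\tau+(p\cdot\xi)^2$. Put
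\[
r=|h|,\qquad\kappa=\frac{h\cdot\xi}r,\qquad\mu=\frac{2x\cdot\xi}\theta,\qquad\sigma=\frac{3\mu}\gamma\big(h-(h\cdot\xi)\xi\big).
\]
We test the matrix inequality with $(\xi+\sigma,\xi-\sigma,\xi)$. In this direction $d$ is constant and $(x,h)$ moves with velocity $(\xi,\sigma)$. Let $B'$ and $B''$ be the corresponding derivatives of $B$, and let $a_\pm=p_\pm\cdot(\xi\pm\sigma)$. Since $\sigma\perp\xi$, we obtain
\begin{equation}\label{three}
B_t-2K|\sigma|^2\le B''-\big(a_+^2+a_-^2-2(p\cdot\xi)^2\big)+\eps\big(3+2|\sigma|^2\big).
\end{equation}
Here $a_++a_-=2p\cdot\xi+B'$ and $a_+-a_-=\gamma B\kappa/r+(p_++p_-)\cdot\sigma$. Hence
\[
a_+^2+a_-^2-2(p\cdot\xi)^2\ge-2K|B'|+\frac{B^2\kappa^2}{4r^2}-2K^2|\sigma|^2.
\]
A direct computation gives $(\log B)_t=1-6/\theta$ and
\[
(\log B)'=-3\mu\kappa^2,\qquad(\log B)''=\frac9\gamma\mu^2(1-\kappa^2)(2\kappa^2-1)+3\mu^2-\frac6\theta.
\]
Since $1<\gamma<2$, it follows that $B''-B_t\le-B+36B\mu^2\kappa^2$. Also $|\sigma|\le3|\mu|r$. So \eqref{three} becomes
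\[
B\le\Big(C(1+\mu^2)-\frac B{4r^2}\Big)B\kappa^2+C\mu^2r^2+\eps\big(3+2|\sigma|^2\big),
\]
with $C$ depending only on $K$.

Now $r\le R$, $\theta\le2T$ and $|\mu|\le2R/\theta$. Therefore $B\ge cA(1+\mu^2)r^2$, with $c>0$ depending only on $R$ and $T$. If $A$ was chosen large, the first term on the right is nonpositive and the second is at most $B/2$. Letting $\eps\to0$ we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (1) follows from Proposition \ref{Ppos}. In part (2), since $|u|\le M$ at all times, a time shift reduces the proof to $t=t_0$. Choose $t_1>0$ with $2(t_0-t_1)>R^2$, and let $w=u(\cdot,t_0)$. By Proposition \ref{Psec},
\[
w(x+h)+w(x-h)-2w(x)\le C|h|^{1+\alpha}\qquad\text{if }x\pm h\in\Ob.
\]
Moreover, $w$ is semiconvex by Proposition \ref{Ppos} and \eqref{slice}. Let $x\in\Ob$ and $d=\operatorname{dist}(x,\partial\Omega)$. If $d>0$, these two properties give a vector $p$ such that
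\begin{equation}\label{expan}
|w(x+h)-w(x)-p\cdot h|\le C|h|^{1+\alpha}
\end{equation}
for $|h|\le d$.

Let $\ell$ be the affine function of Lemma \ref{Lbdry} at a boundary point nearest to $x$. If $d=0$, take $p=\nabla\ell$. If $d>0$, comparing the two expansions in $B_d(x)$ gives $|p-\nabla\ell|\le Cd^\alpha$. In both cases Lemma \ref{Lbdry} shows that \eqref{expan} holds also for $|h|\ge d$ with $x+h\in\Ob$. Thus \eqref{expan} holds uniformly at all points of $\Ob$, which is the desired $C^{1,\alpha}(\Ob)$ bound.
\end{proof}

\section{Asymptotic behaviour and examples}\label{S4}

\begin{proof}[Proof of Corollary \ref{C}]
By \cite[Theorem 1.2]{BER}, $\|u(\cdot,t)-z\|_\infty\le Ce^{-\mu t}$, with $C$ depending on $u_0$. If $1<j<N$, Lemma \ref{Lbar} places $u(\cdot,R^2/2)$ between $\sup_y\ell_y^-$ and $\inf_y\ell_y^+$. These two functions are continuous, equal $g$ on $\partial\Omega$, and do not depend on $u_0$. Comparing $u$ with the solutions that start from them, we can take $C$ independent of $u_0$ for $t\ge R^2/2$.

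Theorems \ref{T1} and \ref{T2} apply both to $u$ and to the stationary solution $z$. The corollary follows, with a smaller $\mu$, by interpolation between the uniform norm and the Lipschitz norm in case (1), or the $C^{1,\alpha'}$ norm with $\alpha<\alpha'<1$ in case (2).
\end{proof}

The following examples, all in $\Omega=B_1$, prove the three parts of Theorem \ref{T3}. The case $j=N$ is obtained from $j=1$ by changing signs.

\begin{example}
Let $1<j<N$. Take a continuous $f$ that vanishes on $[1,+\infty)$ and is not H\"older continuous on any subinterval of $[0,1]$. By Lemma \ref{Lrad}, $u=f(|x|^2+2t)$ solves \eqref{P} with $g=0$. It is not H\"older continuous at any time $t<1/2$.

For $j=1$, the function $u=(1-|x|^2-2t)_+$ solves \eqref{P} with $g=0$. For $0<t<1/2$ its gradient jumps across the sphere $|x|^2=1-2t$.
\end{example}

\begin{example}
Let $1<j<N$, and write $x=(x_1,x_2,x_3,x^+,x^-)$ with $x^+\in\R^{N-j-1}$ and $x^-\in\R^{j-2}$. The polynomial
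\[
g=x_1x_2+\tfrac12|x^+|^2-\tfrac12|x^-|^2
\]
is a stationary solution, because $D^2g$ has $j-1$ eigenvalues equal to $-1$, one equal to $0$, and $N-j$ equal to $1$.

Let $\hat x$ collect all the variables except $x_3$. Fix a smooth function $\omega(\hat x)\ge0$, supported in $\{|\hat x|\le1/2\}$, with $\omega(0)=1$. As for any nonnegative function with bounded Hessian, $|\nabla\omega|^2\le C\omega$. Let $\zeta(x_3)=(\frac14-x_3^2)_+^4$. An elementary computation gives $\zeta''+72\zeta\ge(\zeta')^2$. Put
\[
W(x,t)=\eps(t)\,|x_1|\,\omega(\hat x)\,\zeta(x_3),\qquad\eps(t)=\eps_0e^{-72t}.
\]
We claim that $g+W$ is a subsolution if $\eps_0>0$ is small.

At a point where $W=0$, a test function that touches $g+W$ from above also touches $g$, so there is nothing to check. Where $W>0$ the function is smooth, and we must show that $D^2g+D^2W+72WI$ has at most $j-1$ negative eigenvalues. Let $\mathsf A$ be the block of this matrix in the variables $\hat x$. It is $O(\eps_0)$-close to the corresponding block of $D^2g$. So it has a bounded inverse and exactly $j-1$ negative eigenvalues. By the Schur complement formula, it suffices to prove that
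\begin{equation}\label{schur}
W_{x_3x_3}+72W\ge\mathsf A^{-1}q\cdot q,\qquad\text{where }q=\nabla_{\hat x}W_{x_3}.
\end{equation}
The left side is at least $\eps(t)|x_1|\,\omega\,(\zeta')^2$. For the right side, note that $\mathsf Ae_2=(1+O(\eps_0))e_1+O(|x_1|)$. Applying $\mathsf A^{-1}$ and taking the first component, we get $(\mathsf A^{-1})_{11}=O(|x_1|)$. Moreover,
\[
|q_1|\le C\eps(t)|\zeta'|\sqrt\omega,\qquad|q_i|\le C\eps(t)|x_1||\zeta'|\sqrt\omega\quad\text{for }i\ne1.
\]
Hence the right side of \eqref{schur} is at most $C\eps(t)^2|x_1|\,\omega\,(\zeta')^2$, and the claim follows.

Let $u$ be the solution of \eqref{P} with $u_0=g+W(\cdot,0)$. By comparison $u\ge g+W$. Thus, for some $c>0$ and all small $|x_1|$,
\[
u(x_1e_1,t)\ge c\,e^{-72t}|x_1|.
\]
On the other hand, $u_0\le0$ on $\{x_1=0,\ x^+=0\}$. So for each $\delta>0$ there is $\Lambda>0$ with $u_0\le\delta+\Lambda(x_1^2+|x^+|^2)$ in $\Ob$. The right side is a stationary solution, since its Hessian is nonnegative with a kernel of dimension $j$. By comparison $u(0,t)\le\delta$, and therefore $u(0,t)=0$. It follows that $u(\cdot,t)$ is not differentiable at the origin for any $t\ge0$.
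\end{example}

\begin{example}
For $j=1$ we recall the example of \cite{BF,CNS},
\[
z=\Big(\max\big\{x_1^2-\tfrac12,\ |x|^2-x_1^2-\tfrac12,\ 0\big\}\Big)^2.
\]
This function is convex, and near each point of $B_1$ it is independent of $x_1$ or of $x_2$. Hence $\lambda_1(D^2z)=0$. On $\partial B_1$ it equals the polynomial $(x_1^2-\frac12)^2$, but it is not $C^2$ across $\{x_1^2=\frac12\}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AB} M. Alfaro and I. Birindelli, \emph{Evolution equations involving nonlinear truncated Laplacian operators}, Discrete Contin. Dyn. Syst. 40 (2020).

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Time-interior gradient estimates for quasilinear parabolic equations}, Indiana Univ. Math. J. 58 (2009), 351--380.

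\bibitem{Ba} G. Barles, \emph{A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations 4 (1991), 241--262.

\bibitem{BF} E. Bedford and J. E. Forn\ae ss, \emph{Counterexamples to regularity for the complex Monge--Amp\`ere equation}, Invent. Math. 50 (1979), 129--134.

\bibitem{BC} P. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BGI} I. Birindelli, G. Galise and H. Ishii, \emph{A family of degenerate elliptic operators: maximum principle and its consequences}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 417--441.

\bibitem{BER} P. Blanc, C. Esteve and J. D. Rossi, \emph{The evolution problem associated with eigenvalues of the Hessian}, arXiv:1901.01052.

\bibitem{BHPR} P. Blanc, J. Han, M. Parviainen and E. Ruosteenoja, \emph{Game-theoretic approach to H\"older regularity for PDEs involving eigenvalues of the Hessian}, Potential Anal. 59 (2023).

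\bibitem{BR} P. Blanc and J. D. Rossi, \emph{Games for eigenvalues of the Hessian and concave/convex envelopes}, J. Math. Pures Appl. 127 (2019), 192--215.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for the degenerate Monge--Amp\`ere equation}, Rev. Mat. Iberoamericana 2 (1986), 19--27.

\bibitem{CVW} L. Caffarelli, J. L. V\'azquez and N. Wolanski, \emph{Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation}, Indiana Univ. Math. J. 36 (1987), 373--401.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DF} G. De Philippis and A. Figalli, \emph{Optimal regularity of the convex envelope}, Trans. Amer. Math. Soc. 367 (2015), 4407--4422.

\bibitem{FV} F. Ferrari and A. Vitolo, \emph{Regularity properties for a class of non-uniformly elliptic Isaacs operators}, arXiv:1906.09778.

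\bibitem{HL} F. R. Harvey and H. B. Lawson, \emph{Dirichlet duality and the nonlinear Dirichlet problem}, Comm. Pure Appl. Math. 62 (2009), 396--443.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{Ko} N. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{Kr} N. V. Krylov, \emph{Smoothness of the value function for a controlled diffusion process in a domain}, Math. USSR-Izv. 34 (1990), 65--95.

\bibitem{Ob} A. M. Oberman, \emph{The convex envelope is the solution of a nonlinear obstacle problem}, Proc. Amer. Math. Soc. 135 (2007), 1689--1694.

\bibitem{OS} A. M. Oberman and L. Silvestre, \emph{The Dirichlet problem for the convex envelope}, Trans. Amer. Math. Soc. 363 (2011), 5871--5886.

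\end{thebibliography}

\end{document}
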